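\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\numberwithin{equation}{section}

\title{The largest Morse index of a triply periodic\\ minimal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an additive constant, the largest Morse index of an embedded
minimal surface of genus $g$ in a flat three-torus. The index is at most $3g-3$.
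We construct embedded surfaces of index $3g-6$ for infinitely many $g$, and of
index at least $3g-21$ for every $g\ge3$. We also prove that, for every $g\ge3$,
each integer from $g-1$ to $3g-5$ is the index of infinitely many immersed minimal
surfaces of genus $g$ in any given flat three-torus. The proofs rest on an explicit
asymptotic expansion of a key matrix and use no numerical computation.
\end{abstract}

\section{Introduction}

A triply periodic minimal surface in $\R^3$ is the lift of a compact minimal surface
in a flat torus $\R^3/\Lambda$. All compact surfaces below are connected and oriented.
We write $index_A$ for the Morse index of the second variation of area on the compact
surface, and $nullity_A$ for the dimension of its kernel. Translations show that
$nullity_A\ge3$ unless the surface is flat. This paper is about how large the index
can be when the genus $g$ is given.

We first recall what is known. Ross \cite{Ross} proved that the P surface, the D surface
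and the Gyroid are volume preserving stable, so they have index one. Ros \cite{Ros}
proved the general lower bound $index_A\ge(2g-3)/3$. Ejiri \cite{Ej1,Ej2} expressed
the index and the nullity through matrices of periods. Ejiri and Shoda \cite{ES}
evaluated these matrices numerically for five families of genus three, and conjectured
that the index in genus three is always one, two or three. In higher genus, Wiygul
\cite{Wi} computed the index of certain singly periodic surfaces, the Karcher saddle towers.

Upper bounds can be stated in terms of the Gauss map, which has degree $d=g-1$ and
determines the index. Montiel and Ros \cite{MR} asked whether a meromorphic function
of degree $d$ always has index at most $2d-1$. In a torus this would give
$index_A\le2g-3$, in agreement with the conjecture of \cite{ES}. Nayatani found a
counterexample of genus one to the question of Montiel and Ros. The recent paper
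\cite{X}, which recalls that example, proves the bound $2d+g-1$ for all meromorphic
functions. Hence
\begin{equation}\label{upper}
index_A\le 3g-3 .
\end{equation}
By \cite[Theorem 4.1]{X}, the bound $2d+g-1$ is attained in each positive genus for
infinitely many degrees. This does not decide how good \eqref{upper} is. For a periodic
surface the degree is tied to the genus, there is a period problem, and the surfaces
of main interest are embedded.

We show that \eqref{upper} is sharp up to an additive constant, even for embedded surfaces.

\begin{maintheorem}[Embedded surfaces]\label{main-emb}
For every $g\ge3$ there is an embedded minimal surface of genus $g$ in a flat
three-torus with $index_A\ge3g-21$. If $g\equiv1\pmod 6$, there is one with
\[
index_A=3g-6,\qquad nullity_A=3 .
\]
\end{maintheorem}

For immersed surfaces we can prescribe both the torus and the index.

\begin{maintheorem}[Immersed surfaces]\label{main-imm}
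Let $\R^3/\Lambda$ be any flat three-torus, and let $g,I$ be integers with
\[
g\ge3,\qquad g-1\le I\le 3g-5 .
\]
Then $\R^3/\Lambda$ contains infinitely many non-congruent immersed minimal surfaces
of genus $g$ with $index_A=I$ and $nullity_A=3$. They have no branch points and are
surjective on fundamental groups.
\end{maintheorem}

\begin{corollary}
The largest index of an embedded minimal surface of genus $g$ in a flat three-torus
is $3g+O(1)$. For immersed surfaces of genus $g\ge3$ in any fixed flat three-torus,
the largest index is $3g-5$, $3g-4$ or $3g-3$.
\end{corollary}

Thus the bound $2g-3$ fails for immersed surfaces in every genus $g\ge3$, and for
embedded surfaces it fails by an amount linear in $g$. The Gauss maps in Main
Theorem~\ref{main-imm} include, for each $d\ge2$, a meromorphic function of degree $d$
and index $3d-2$. We do not decide whether the indices $3g-4$ and $3g-3$ occur. Nor do
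we decide the conjecture of \cite{ES} for embedded surfaces of genus three, or the
sharpness of Ros' lower bound for large $g$.

Our surfaces are necklaces of $g-1$ spheres, in which consecutive spheres are joined
by two thin necks. In the embedded case each sphere is close to a doubly periodic
Scherk surface. Each neck adds a large indefinite term and a smaller positive definite
term to the key matrix. If three consecutive end directions of the Scherk surfaces turn
by $\pi/3$ in the same sense, the period condition forces the indefinite terms of two
parallel necks to cancel to leading order on the cycle through these necks. A second
order computation then shows that the pair can contribute three to the index.

The description of minimal surfaces by a complex Lagrangian cone and its generating
function is due to Ejiri \cite{Ej2}. The relation $index_A=p-3$ proved below is
visible in the tables of \cite{ES}, and a general index formula in terms of a period
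form is given in \cite{X}. Constructing minimal surfaces by opening nodes is Traizet's
method \cite{Tr}. Chen and Wu \cite{CW} applied it to stacks of Scherk surfaces and
singled out the triangular lattice as an exceptional case. Our embedded surfaces
belong to that case.

The paper is organized as follows. Section Two expresses the index and the nullity
through one key matrix. Section Three describes that matrix for necklaces. Section Four
proves the Main Theorems, and Section Five is an appendix containing the period
calculations.

\section{A formula for the Morse index and the nullity}

We write $a\cdot b$ for the complex bilinear product on $\C^3$. Fix a canonical
homology basis $\{A_k,B_k\}$ on a surface of genus $g\ge3$. For a point $s$ of the
Teichm\"uller space $\mathcal T_g$, let $\varphi_k$ be the holomorphic differentials
with $\int_{A_l}\varphi_k=2\pi i\delta_{kl}$, and set $\Pi_{kl}=\int_{B_l}\varphi_k$.
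The matrix $\Pi$ is symmetric and $P=-\Re\Pi$ is positive definite. For
$\alpha=(\alpha_k)\in(\C^3)^g$ define
\[
\omega=\sum_k\alpha_k\varphi_k,\qquad
U(s,\alpha)=\frac12\sum_{k,l}\Pi_{kl}(s)\,\alpha_k\cdot\alpha_l .
\]
Then $\partial U/\partial\alpha_k=\int_{B_k}\omega$.

Rauch's variational formula \cite{Ra} says that $d_sU$, regarded as a quadratic
differential, is a non-zero constant times $\omega\cdot\omega$. Suppose that $s$ is a
critical point of $U(\cdot,\alpha)$, that $\omega$ has no zeros, and that the real
periods of $\omega$ lie in a lattice $\Lambda$. Then
\begin{equation}\label{weier}
f=\Re\int\omega \mod\Lambda
\end{equation}
is a conformal minimal immersion into $\R^3/\Lambda$. Every such immersion has this form.

Given $f$, let $E$ be the function on $\mathcal T_g$ whose value is the energy of the
harmonic map homotopic to $f$. Let $index_E$ and $nullity_E$ be the index and the
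nullity of its Hessian at the conformal structure of $f$.

\begin{theorem}[Ejiri {\cite[Theorem 3.4]{Ej1}}; see also {\cite[Section 2]{ES}}]\label{ejiri}
For a conformal minimal immersion of genus $g\ge3$ into a flat three-torus,
$index_A=index_E$ and $nullity_A=nullity_E+3$.
\end{theorem}

A non-degenerate critical point of the holomorphic function $U(\cdot,\alpha)$ extends
to a local holomorphic family $s(\alpha)$ of critical points. Put
$\cU(\alpha)=U(s(\alpha),\alpha)$. Then
\begin{equation}\label{grad}
\frac{\partial\cU}{\partial\alpha_k}=\int_{B_k}\omega .
\end{equation}
The \emph{key matrix} is the real symmetric matrix $W=-\Re\,\cU''(\alpha)$ of degree
$3g$. We regard it as a quadratic form on real vectors $\dot\alpha\in(\R^3)^g$, and we
denote by $p$ the number of its positive eigenvalues.

\begin{proposition}\label{formula}
Every minimal immersion \eqref{weier} satisfies \eqref{upper}. If its conformal structure
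is a non-degenerate critical point of $U(\cdot,\alpha)$, then
\[
index_A=p-3,\qquad nullity_A=3+\dim\ker W .
\]
\end{proposition}

\begin{proof}
Let $f$ correspond to $s_0$ and $\alpha=x_0+iy$. Its real periods are $-2\pi y_k$ over
$A_k$ and, say, $b_k$ over $B_k$. Keeping $y$ and $b$ fixed, consider
\[
\Phi(s,x)=b\cdot x-\Re U(s,x+iy),\qquad x\in(\R^3)^g .
\]
For fixed $s$ this is a strictly convex quadratic function of $x$. It is minimal at
the $x$ for which $\Re\omega$ has $B$-periods $b$. Substituting this relation and using
the Riemann bilinear relations, we find
\[
\min_x\Phi(s,x)=-\frac12\sum_{k,l}P_{kl}(x_k\cdot x_l+y_k\cdot y_l)=-\frac{E(s)}{2\pi}.
\]
Hence the Hessian of $\Phi$ at $(s_0,x_0)$ has $3g+index_E$ positive eigenvalues, and
its nullity is $nullity_E$.

The function $\Phi(\cdot,x_0)$ is the real part of a holomorphic function of $3g-3$
variables. Its Hessian at $s_0$ therefore has at most $3g-3$ positive eigenvalues, and
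exactly $3g-3$ if it is non-degenerate. Since $-E/2\pi\le\Phi(\cdot,x_0)$ with equality
at $s_0$, we get $index_E\le3g-3$. This is the familiar plurisubharmonicity of the
energy; compare \cite{To}.

In the non-degenerate case we may eliminate $s$ instead of $x$. The reduced function is
$b\cdot x-\Re\,\cU(x+iy)$, whose Hessian is $W$. Since inertia is additive under Schur
complements,
\[
3g+index_E=3g-3+p,\qquad nullity_E=\dim\ker W .
\]
Theorem~\ref{ejiri} completes the proof.
\end{proof}

\begin{lemma}\label{anytorus}
Suppose that $s$ is a non-degenerate critical point of $U(\cdot,\alpha)$, that $\omega$
has no zeros, and that $W$ is invertible. Then every flat three-torus contains infinitely
many non-congruent, $\pi_1$-surjective minimal immersions of genus $g$ with
$index_A=p-3$ and $nullity_A=3$.
\end{lemma}

\begin{proof}
The hypotheses and the number $p$ persist near $\alpha$. By \eqref{grad} and the
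invertibility of $W$, the real periods of the nearby differentials fill an open set
$O\subset\operatorname{Hom}(H_1,\R^3)$, where $H_1\cong\Z^{2g}$ is the first homology group.

Given $\Lambda$, choose $\ell:H_1\to\Lambda$ and an integer $N_0>0$ with $\ell/N_0\in O$.
The kernel of $\ell$ is a direct summand of rank at least $2g-3\ge3$. So some
$\ell':H_1\to\Lambda$ maps $\ker\ell$ onto $\Lambda$. For every integer $N$ the map
$N\ell+\ell'$ is then onto $\Lambda$, and $(N\ell+\ell')/(NN_0)\in O$ when $N$ is large.
Multiply the corresponding $\omega$ by $NN_0$ and apply Proposition~\ref{formula};
positive scaling does not change $W$. The areas of these immersions tend to infinity
with $N$.
\end{proof}

\section{The key matrix}

\subsection{Necklaces}

Let $n=g-1\ge2$. The index $j$ is taken modulo $n$. For $\vt_j\in\C$ with
$\sin\vt_j\ne0$, let $S_j$ be a Riemann sphere with two coordinates $u_j,w_j$ related by
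\[
w_j=\frac{u_j-k_j}{1-k_ju_j},\qquad k_j=-i\tan\frac{\vt_j}2 .
\]
The zeros and poles of $u_j$ and $w_j$ are four distinct points, which we call punctures.
For small $t_j^\pm\neq0$, join $S_j$ to $S_{j+1}$ by two necks:
\[
u_jw_{j+1}=t_j^+\ \text{ near the zeros},\qquad
u_j^{-1}w_{j+1}^{-1}=t_j^-\ \text{ near the poles}.
\]
This gives a surface $M(\vt,t)$ of genus $g$. We label the necks by $e=(j,\pm)$ and call
the pair $(j,+),(j,-)$ the $j$-th \emph{link}.

We use two standard facts on plumbing \cite{Fay,Ma,HK}. First, for $\vt$ near a given
point and $t$ small, $(\vt,\log t)$ are local holomorphic coordinates on $\mathcal T_g$.
Second, the holomorphic differential with prescribed periods around the necks depends
holomorphically on $(\vt,t)$, including $t=0$, on compact subsets of the punctured
spheres. At $t=0$ it has at most simple poles.

For $1\le j\le n$, let $A_j$ be the loop around the neck $(j,+)$, and let $B_j$ go from
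$S_j$ to $S_{j+1}$ through $(j,+)$ and return through $(j,-)$. Let $A_g$ be the sum of the
two loops of one link, and let $B_g$ run through all the necks $(j,-)$. After adding
$A$-cycles to the $B$-cycles, this is a canonical basis. We write
\[
\alpha_g=2F,\qquad \alpha_j=F+c_j,\qquad
\alpha_j^\pm=F\pm c_j,\qquad \ep_e=\alpha_e\cdot\alpha_e .
\]
Thus $(F,c_1,\dots,c_n)$ are real linear combinations of the $\alpha_k$, and the period
of $\omega$ around the neck $e$ is $2\pi i\alpha_e$. At $t=0$, comparing residues on
$S_j$ gives
\begin{equation}\label{limit}
\omega=F\,d\log Z_j+c_j\,d\log u_j-c_{j-1}\,d\log w_j,\qquad
Z_j=\frac{u_j}{(u_j-k_j)(1-k_ju_j)} .
\end{equation}
The next lemma is proved in \S\ref{app1}.

\begin{lemma}\label{expansion}
We have $U=\frac12\sum_e\ep_e\log t_e+V(\vt,t,\alpha)$, where $V$ is holomorphic near
$t=0$. The parts of $V$ of degree $0$ and $1$ in $t$ are
\begin{align}
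V_0&=\sum_j\Big(2F\cdot F\,\log\frac2{\sin\vt_j}
 +2c_{j-1}\cdot c_j\,\log\cot\frac{\vt_j}2\Big)+iK(\alpha),\label{V0}\\
V_1&=\sum_{j,\pm}t_j^\pm\,
\frac{4(F\cos\vt_j\pm c_{j-1})\cdot(F\cos\vt_{j+1}\pm c_{j+1})}{\sin\vt_j\sin\vt_{j+1}},\label{V1}
\end{align}
where $K$ is a quadratic form with constant real coefficients. Moreover, modulo integer
combinations of $2\pi iF$ and the $2\pi ic_l$,
\begin{equation}\label{Bperiod}
\int_{B_j}\omega\equiv\alpha_j^+\log t_j^+-\alpha_j^-\log t_j^-
-c_{j-1}\log k_j^2-c_{j+1}\log k_{j+1}^2+O(t).
\end{equation}
\end{lemma}

\subsection{Expansion of the key matrix}

Put $e_3=(0,0,1)$ and $v(\theta)=(\cos\theta,\sin\theta,0)$. Choose $\theta_j\in\C$ with
$\sin(\theta_j-\theta_{j-1})\ne0$ for all $j$, and set $v_j=v(\theta_j)$. We define a base
point $(\vt^0,\alpha^0)$ by
\[
F=e_3,\qquad c_j=iv_j,\qquad \vt^0_j\equiv\theta_j-\theta_{j-1}\pmod{2\pi}.
\]
All the $\ep_e$ vanish at $\alpha^0$.

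\begin{proposition}\label{key}
There are holomorphic functions $\vt(\alpha)$, $\kappa_e(\alpha)$, $H(\alpha)$ near
$\alpha^0$, with $\vt(\alpha^0)=\vt^0$ and $\kappa_e(\alpha^0)=-1/8$, such that the
following holds whenever all $\ep_e\ne0$. The point $\vt=\vt(\alpha)$,
$t_e=\kappa_e\ep_e$ is the unique critical point of $U(\cdot,\alpha)$ near $(\vt^0,0)$.
It is non-degenerate, $\omega$ has no zeros, and
\begin{equation}\label{prepot}
\cU=\frac12\sum_e\ep_e\log\ep_e+H(\alpha).
\end{equation}
Consequently, uniformly for $\alpha$ near $\alpha^0$,
\begin{equation}\label{W}
W(\dot\alpha)=\sum_e\Big(|\dot\alpha_e|^2\log\frac1{|\ep_e|}
-2\Re\frac{(\alpha_e\cdot\dot\alpha_e)^2}{\ep_e}\Big)+O(|\dot\alpha|^2).
\end{equation}
\end{proposition}

\begin{proof}
The critical point equations are
\begin{equation}\label{crit}
\frac{\partial V}{\partial\vt_j}=0,\qquad \ep_e+2t_e\frac{\partial V}{\partial t_e}=0 ,
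\end{equation}
and they extend holomorphically to $t=0$. By \eqref{V0},
\[
\frac{\partial V_0}{\partial\vt_j}=-\frac{2(F\cdot F\cos\vt_j+c_{j-1}\cdot c_j)}{\sin\vt_j}.
\]
At the base point $c_j\cdot c_l=-\cos(\theta_j-\theta_l)$. So this expression vanishes
there and has $\vt_j$-derivative $2$. By \eqref{V1}, $\partial V/\partial t_e=4$ there.
The Jacobian of \eqref{crit} in $(\vt,t)$ is therefore block triangular, with diagonal
entries $2$ and $8$. The implicit function theorem gives a unique holomorphic solution,
and it is a non-degenerate critical point when all $t_e\ne0$. The second equation reads
$t_e=\kappa_e\ep_e$ with $\kappa_e=-(2\,\partial V/\partial t_e)^{-1}$. Hence
\eqref{prepot} holds with
\begin{equation}\label{H}
H=\frac12\sum_e\ep_e\log\kappa_e+V\big(\vt(\alpha),(\kappa_e\ep_e),\alpha\big).
\end{equation}
Differentiating \eqref{prepot} twice gives \eqref{W}.

At the base point the vectors $F,c_{j-1},c_j$ are linearly independent and $d\log u_j$
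has no zeros. So \eqref{limit} has no zeros, and nearby $\omega$ has none outside the
necks. Let $\zeta=u_j^{\pm1}$ be the coordinate on the neck $e$. If the neck is cut off
at a small fixed radius, then $\zeta\,\omega/d\zeta$ is close to $\alpha_e\ne0$ on both
boundary circles. By the maximum principle it does not vanish on the neck.
\end{proof}

For embedded surfaces we also need part of the bounded term in \eqref{W}. For
$\rho=(\rho_j)\in(\R^3)^n$, let $Q(\rho)$ be the quadratic part of the Taylor expansion
of $\Re H$ along $F=e_3$, $c_j=iv_j+\rho_j$. We compute it in \S\ref{app2}.

\begin{lemma}\label{Qlemma}
Let $\rho_j=x_je_3+y_jv_j$, with all $\theta_j$ real. If $6\mid n$ and $\theta_j=j\pi/3$
for all $j$, then
\begin{equation}\label{Q}
Q(\rho)=\sum_j\Big\{\Big(C+\frac{11}{12}\Big)x_j^2+\Big(C-\frac14\Big)y_j^2
+a\,x_{j-1}x_j-b\,y_{j-1}y_j\Big\},
\end{equation}
where
\[
a=\frac43+\log3,\qquad b=\frac{14}3-\frac12\log3,\qquad C=-\log8-\frac{11}6 .
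\]
For any $n$, if $\theta_l=l\pi/3$ for $|l-j|\le2$, then the terms of $Q$ containing
$x_j$ or $y_j$ are those of \eqref{Q}.
\end{lemma}

\section{Morse indices and nullities}

\subsection{Immersed surfaces}

We prove Main Theorem~\ref{main-imm}. Since $n\le I\le3n-2$, we can write
\[
I=1+m_1+\dots+m_{n-1},\qquad m_j\in\{1,2,3\}.
\]
Choose a base point such that, for $1\le j<n$, the angle $\theta_j$ is non-real if
$m_j=1$ and real otherwise. Put
\[
F=e_3,\qquad c_j=i\sqrt{1-\ep_j}\;v_j ,
\]
so that $\ep_j^+=\ep_j^-=\ep_j$. For $j<n$ take $\ep_j=i\delta$ if $m_j=3$, and
$\ep_j=\delta$ otherwise. Take $\ep_n=\delta'$. Here $\delta,\delta'>0$ are small.

We use $\dot\alpha_n^+,\dot\alpha_n^-,\dot c_1,\dots,\dot c_{n-1}$ as coordinates on
$(\R^3)^g$. On the subspace $\dot\alpha_n^\pm=0$ we have $\dot F=0$. By \eqref{W}, the
form $W$ there is a uniformly bounded form plus $\sum_{j<n}W_j(\dot c_j)$, where
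\[
W_j(\gamma)=2|\gamma|^2\log\frac1\delta-4\Re\frac{(e_3\cdot\gamma)^2-(v_j\cdot\gamma)^2}{\ep_j}.
\]
We consider the second term in each case.
\begin{itemize}
\item If $m_j=3$, it vanishes.
\item If $m_j=2$, it has eigenvalues $4/\delta$, $0$, $-4/\delta$.
\item If $m_j=1$, write $\theta_j=\theta'+i\theta''$. Then
$v_j=\cosh\theta''\,v(\theta')+i\sinh\theta''\,v(\theta'+\pi/2)$, so the eigenvalues
are $4/\delta$ times $\cosh^2\theta''$, $-\sinh^2\theta''$, $-1$.
\end{itemize}
As $\delta\to0$, exactly $m_j$ eigenvalues of $W_j$ tend to $+\infty$ and the others tend
to $-\infty$. Fix $\delta$ small. Then $W$ is non-degenerate on this subspace, uniformly
in $\delta'$, and has $I-1$ positive eigenvalues there.

Now let $\delta'\to0$. The only unbounded terms of \eqref{W} are those with $e=(n,\pm)$,
namely
\[
|\dot\alpha_e|^2\log\frac1{\delta'}
-\frac2{\delta'}\big\{(\Re\alpha_e\cdot\dot\alpha_e)^2-(\Im\alpha_e\cdot\dot\alpha_e)^2\big\}.
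\]
The vector $\alpha_e$ tends to a non-zero null vector, whose real and imaginary parts are
independent. So each of these two forms has two eigenvalues tending to $+\infty$ and one
tending to $-\infty$. Take the Schur complement of this $6\times6$ block. We find that
$W$ is invertible for small $\delta'$, with $p=4+(I-1)=I+3$. Lemma~\ref{anytorus}
finishes the proof.\qed

\subsection{Embedded surfaces: the period problem}\label{period}

We turn to Main Theorem~\ref{main-emb}. We now represent $j$ by $0,\dots,n-1$.

If $6\mid n$, put $\theta_j=j\pi/3$ for all $j$, and let $J$ be the set of all links.
Otherwise put $\theta_j=j\pi/3$ for $0\le j\le n-2$, choose
$\theta_{n-1}\in\frac\pi3\Z$ different from $\theta_{n-2}$ and $\theta_0$ modulo $\pi$,
and let $J=\{j: 2\le j\le n-4\}$.

Any two consecutive vectors $2\pi v_{j-1},2\pi v_j$ generate the same triangular lattice
$\Lambda_0$. Call the link $j$ \emph{twisted} if $v_{j-1}\ne\pm v_{j+1}$. The links in
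$J$ and their neighbours are twisted. We have
\begin{equation}\label{hex}
\pi(v_{j-1}+v_{j+1})\equiv
\begin{cases}\pi v_j&(j\text{ twisted})\\ 0&(j\text{ untwisted})\end{cases}
\pmod{\Lambda_0}.
\end{equation}

For small $r>0$ set
\[
L=-\log(2r)-1,\qquad \mu=2Lr^2,\qquad L'=-\log\mu-1 .
\]
Then $L\to\infty$ and $L'/L\to2$ as $r\to0$. With $\nu_j=v(\theta_j+\pi/2)$, we take
\[
F=\sqrt{1+\mu}\;e_3,\quad c_j=iv_j+r\rho_j,\quad
\rho_j=\begin{cases}x_je_3+y_jv_j+z_j\nu_j&(j\text{ twisted}),\\
\sqrt\mu\,y_jv_j+z_j\nu_j&(j\text{ untwisted}).\end{cases}
\]
The real variables range over a small fixed neighbourhood of the point $\mathbf o$
at which $x_j=z_j=0$, and at which $y_j=(-1)^j$ for twisted $j$ and $y_j=0$ for untwisted
$j$. The real periods around the necks are $\mp2\pi v_j\in\Lambda_0$. It remains to
arrange the real periods over the $n$ cycles $B_j$ of the links.

\begin{lemma}\label{Psi}
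There are vectors $\beta_j\in\R^3$ independent of $r$, and constants $C_r$, such that
$\Psi_r=r^{-2}\big(r\sum_j\beta_j\cdot\rho_j-\Re\,\cU\big)$ satisfies
\[
\Psi_r=C_r+\sum_{j\ \mathrm{twisted}}G_j+\sum_{j\ \mathrm{untwisted}}(2y_j^2+L'z_j^2)-Q(\rho)+o(1)
\]
in $C^2$ near $\mathbf o$ as $r\to0$. Here
\[
G_j=L(R_j^2+z_j^2-2\log R_j)-(R_j^2+z_j^2)\log R_j,\qquad R_j^2=x_j^2+y_j^2 .
\]
\end{lemma}

\begin{proof}
We use principal values of $\log\ep_e$ in \eqref{prepot}. Fix $j$ and put
$\sigma=\mu+r^2|\rho_j|^2$.

If $j$ is twisted, then $\ep_j^+=\sigma+\eta$ and $\ep_j^-=\sigma-\bar\eta$, where
$\eta=2r(\sqrt{1+\mu}\,x_j+iy_j)$ and $\sigma/\eta=O(Lr)$. Up to a fixed multiple of
$ry_j$, the contribution of this link to $\Re\,\cU$ is
\[
\frac12\Re\big\{(\eta+\sigma)\log(\eta+\sigma)-(\eta-\sigma)\log(\eta-\sigma)\big\}
=\sigma(\log|\eta|+1)+O(L^3r^4).
\]
Multiplied by $-r^{-2}$, this is $(2L+|\rho_j|^2)(L-\log R_j)+o(1)=2L^2+G_j+o(1)$.

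If $j$ is untwisted, then $\ep_j^\pm=\sigma+2ir\sqrt\mu\,y_j$, and
$r\sqrt\mu/\sigma=O(L^{-1/2})$. The contribution is
\[
\sigma\log\sigma-\frac{2r^2\mu y_j^2}{\sigma}+O(r^2/L)
=\mu\log\mu-r^2(L'z_j^2+2y_j^2)+o(r^2).
\]

Finally, $\Re H=h(\mu)+r\,\ell(\rho)+r^2Q(\rho)+O(\mu r+r^3)$, for a function $h$ and a
linear form $\ell$ independent of $r$. The vectors $\beta_j$ collect the linear terms.
All the errors are remainders of convergent power series, so the estimates also hold
for derivatives.
\end{proof}

\begin{lemma}\label{solve}
For small $r$, the restriction of $\Psi_r$ to $\{x=0\}$ has a critical point tending to
$\mathbf o$. At this point $\Re\int_{B_j}\omega\in\Lambda_0$ for every link $j$.
\end{lemma}

\begin{proof}
Divide by $L$ the partial derivatives of $\Psi_r$ in all the $z_j$ and in the twisted
$y_j$. The resulting system converges in $C^1$ to
\[
2(y_j-y_j^{-1})=2z_j=0\quad(j\text{ twisted}),\qquad 4y_j=4z_j=0\quad(j\text{ untwisted}).
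\]
The point $\mathbf o$ is a non-degenerate solution of the limit system, so the critical
point exists. By \eqref{grad}, the horizontal part of $\Re\int_{B_j}\omega$ there equals
that of $\beta_j$. In particular it is independent of $r$.

The map $(u_j,w_j)\mapsto(u_j^{-1},w_j^{-1})$ exchanges $t^+$ with $t^-$ and replaces
$(F,c)$ by $(F,-c)$. When $x=0$, the half-turn of $\R^3$ about $e_3$ also replaces $(F,c)$
by $(F,-c)$, and it preserves $\omega\cdot\omega$. The uniqueness in
Proposition~\ref{key} therefore gives $t_j^+=t_j^-$. So the map above is an automorphism
of the surface. It preserves $e_3\cdot\omega$ and sends $B_j$ to $-B_j$ modulo $A$-cycles.
Hence the vertical part of $\Re\int_{B_j}\omega$ vanishes.

Now take real parts in \eqref{Bperiod}. Each $k_l^2$ tends to a negative number, and
$r\log|t_e|\to0$. Thus
\[
\Re\int_{B_j}\omega\equiv-v_j\arg(t_j^+t_j^-)+\pi(v_{j-1}+v_{j+1})+o(1)\pmod{\Lambda_0}.
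\]
Since $t_e=\kappa_e\ep_e$, the argument tends modulo $2\pi$ to $\pi$ for a twisted link
and to $0$ for an untwisted link. By \eqref{hex}, the distance from the period to
$\Lambda_0$ tends to zero. The period is independent of $r$, so it lies in $\Lambda_0$.
\end{proof}

The vertical part of $\Re\int_{B_g}\omega$ is
$\sqrt{1+\mu}\sum_j\log|t_j^-|+O(1)$, which is not zero. So this period and $\Lambda_0$
generate a lattice $\Lambda$. By Proposition~\ref{key}, formula \eqref{weier} defines a
minimal immersion $f_r$ of genus $g$ into $\R^3/\Lambda$.

\subsection{Embedded surfaces: embeddedness}

\begin{lemma}
For small $r$ the immersion $f_r$ is an embedding.
\end{lemma}

\begin{proof}
Unroll the necklace to an infinite chain of spheres. By Lemma~\ref{solve}, $f_r$ lifts to
an equivariant map $\tilde f_r$ from this chain to $(\R^2/\Lambda_0)\times\R$. It is enough
to show that $\tilde f_r$ is injective.

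By \eqref{limit}, on compact subsets of the punctured sphere $S_j$ a translate of
$\tilde f_r$ converges smoothly to
\[
e_3\log|Z_j|-v_j\arg u_j+v_{j-1}\arg w_j .
\]
In the limit $k_j$ is purely imaginary, so $\cos\arg w_j=(1-k_j^2)|Z_j|\cos\arg u_j$.
This is Scherk's equation in oblique coordinates, and the limit map is the standard
embedding of his doubly periodic surface in $(\R^2/\Lambda_0)\times\R$. Its ends
$u_j=0,\infty$ are asymptotic to two vertical annuli parallel to $v_j$. These annuli differ
by the translation $\pi v_{j-1}$, so they are disjoint.

On the neck $e=(j,\pm)$, with coordinates $\zeta\zeta'=t_e$, Cauchy's estimates give
$\zeta\,\omega/d\zeta=\alpha_e+O(|\zeta|+|\zeta'|)$. Since $r\log|t_e|\to0$,
\[
\tilde f_r=\text{const}+F\log|\zeta|\mp v_j\arg\zeta+O(|\zeta|+|\zeta'|)+o(1),
\]
uniformly in $C^1$ with respect to $\log\zeta$. Thus the two necks of a link follow the
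two disjoint annuli along their whole length. The height decreases from each sphere to
the next by an amount tending to infinity.

Suppose that two distinct points have the same image, along a sequence $r\to0$. Pass to a
subsequence. If their height stays at bounded distance from that of some sphere, then both
points lie in a fixed compact subset of that punctured sphere. This contradicts smooth
convergence to an embedding. Otherwise both lie in the necks of a single link, with
$\zeta,\zeta'\to0$. This contradicts $C^1$ convergence to two disjoint embedded annuli.
\end{proof}

\subsection{Embedded surfaces: the index}

\begin{lemma}\label{positive}
For small $r$, the key matrix of $f_r$ is positive definite on the subspace
\[
\mathcal V=\{\dot F=0,\ \dot c_j=0\text{ for }j\notin J\},
\]
and its eigenvalues on $\mathcal V$ are $O(L)$.
\end{lemma}

\begin{proof}
The restriction of $W$ to $\mathcal V$ is the Hessian of $\Psi_r$ in the variables
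$(x_j,y_j,z_j)_{j\in J}$. By Lemma~\ref{Psi}, its $(y,z)$-block is
$L\sum_j(4\dot y_j^2+2\dot z_j^2)+o(L)$. Its mixed entries between $x$ and $(y,z)$ are
bounded, because $G_j$ is even in $x_j$ and $x=0$. It therefore suffices to show that the
$x$-block converges to a positive definite form.

The function $G_j$ depends on $(x_j,y_j)$ only through $R_j$. At the critical point of
Lemma~\ref{solve} this gives
\[
\frac{\partial^2G_j}{\partial x_j^2}=\frac1{y_j}\frac{\partial G_j}{\partial y_j}
=\frac1{y_j}\frac{\partial Q}{\partial y_j}+o(1)=2\Big(C-\frac14+b\Big)+o(1).
\]
The last step uses Lemma~\ref{Qlemma} and the alternating signs of the $y_j$. Extend
$\dot x$ by zero outside $J$. The $x$-block then converges to
\[
2\sum_j\Big\{\Big(b-\frac76\Big)\dot x_j^2-a\,\dot x_{j-1}\dot x_j\Big\}
\ \ge\ 2\Big(b-a-\frac76\Big)|\dot x|^2=\Big(\frac{13}3-3\log3\Big)|\dot x|^2 .
\]
The last coefficient is positive, since $\log3<1.1$.
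\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main-emb}]
By Lemma~\ref{positive} we have $p\ge3|J|\ge3(n-5)$. Proposition~\ref{formula} gives
$index_A\ge3n-18=3g-21$.

Now let $6\mid n$. Then $\mathcal V=\{\dot F=0\}$ has dimension $3n$. We have
$\alpha_j^\pm\to e_3\pm iv_j$ and $\ep_j^\pm=2ir(-1)^j(1+o(1))$. By \eqref{W}, the
$\dot F$-block of $W$ is $O(1/r)$, and the terms mixing $\dot F$ and $\dot c$ are
\[
-\frac4r\sum_j(-1)^j\big\{(e_3\cdot\dot F)(v_j\cdot\dot c_j)+(v_j\cdot\dot F)(e_3\cdot\dot c_j)\big\}
+o(1/r)|\dot F||\dot c| .
\]
The vectors $e_3$ and $v_j$ span $\R^3$. So this linear functional of $\dot c$ has norm at
least a positive constant times $|\dot F|/r$. By Lemma~\ref{positive}, the Schur complement
of $W|_{\mathcal V}$ is at most
\[
\Big(\frac{C_1}r-\frac{C_2}{Lr^2}\Big)|\dot F|^2
\]
for some constants $C_1,C_2>0$. It is negative definite for small $r$. Hence $W$ has
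signature $(3n,3)$, and Proposition~\ref{formula} gives $index_A=3n-3=3g-6$ and
$nullity_A=3$.
\end{proof}

\section{Appendix (period matrices of necklaces)}

\subsection{Proof of Lemma~\ref{expansion}}\label{app1}

For a puncture $q$, let $\zeta_q$ be its coordinate, which is one of $u_j^{\pm1},w_j^{\pm1}$.
Let $\bar q$ be the puncture glued to $q$, and let $t_q$ be the parameter of their neck.
Let $\alpha_q$ be the residue of \eqref{limit} at $q$. On this neck
\begin{equation}\label{laurent}
\omega=\alpha_q\frac{d\zeta_q}{\zeta_q}
+\sum_{m\ge1}\big(\xi_{q,m}\zeta_q^{m-1}d\zeta_q+\xi_{\bar q,m}\zeta_{\bar q}^{m-1}d\zeta_{\bar q}\big).
\end{equation}
By Cauchy's formula on fixed circles, the coefficients are holomorphic in $(\vt,t)$,
including $t=0$. The integral of $\omega$ across the neck is therefore $\alpha_q\log t_q$
plus a holomorphic function. Since $U=\frac12\sum_k\alpha_k\cdot\int_{B_k}\omega$, this
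proves that $V$ is holomorphic.

Let $X=F\log Z_j+c_j\log u_j-c_{j-1}\log w_j$ be the primitive of \eqref{limit}, and let
$X_q$ be the value of $X-\alpha_q\log\zeta_q$ at $q$. Up to the choice of branches,
\[
X_q=\begin{cases}-(F\pm c_{j-1})\log(-k_j)&\text{at }u_j^{\pm1}=0,\\[1mm]
F\log\dfrac{k_j}{(1-k_j^2)^2}\pm c_j\log k_j&\text{at }w_j^{\pm1}=0.\end{cases}
\]
Each passage of a cycle from $q$ to $\bar q$ contributes
$\alpha_q\log t_q+X_q-X_{\bar q}+O(t)$ to its period. This gives \eqref{Bperiod}. It also
gives, up to $i$ times a constant real quadratic form in $\alpha$,
\[
V_0=\frac12\sum_q\alpha_q\cdot X_q
=\sum_j\Big(2F\cdot F\log\frac{1-k_j^2}{k_j}-2c_{j-1}\cdot c_j\log k_j\Big).
\]
Since $k_j^{-1}-k_j=2i/\sin\vt_j$, this is \eqref{V0}.

By Rauch's formula, $t_q\,\partial U/\partial t_q$ is half the constant Laurent
coefficient of $\zeta_q^2\,\omega\cdot\omega/d\zeta_q^2$. By \eqref{laurent} this means
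\begin{equation}\label{rauch}
t_q\frac{\partial V}{\partial t_q}=-\sum_{m\ge1}t_q^m\,\xi_{q,m}\cdot\xi_{\bar q,m}.
\end{equation}
Let $\xi^0_{q,m}$ denote the value at $t=0$. For the neck $(j,\pm)$, with $q\in S_j$ and
$\bar q\in S_{j+1}$, expanding \eqref{limit} gives
\begin{equation}\label{xi}
\begin{aligned}
\xi^0_{q,m}&=(F\pm c_{j-1})k_j^{-m}+(F\mp c_{j-1})k_j^m,\\
\xi^0_{\bar q,m}&=(-1)^{m-1}\big\{(F\pm c_{j+1})k_{j+1}^{-m}+(F\mp c_{j+1})k_{j+1}^m\big\}.
\end{aligned}
\end{equation}
In particular
\[
\xi^0_{q,1}=\frac{2i(F\cos\vt_j\pm c_{j-1})}{\sin\vt_j},\qquad
\xi^0_{\bar q,1}=\frac{2i(F\cos\vt_{j+1}\pm c_{j+1})}{\sin\vt_{j+1}},
\]
and \eqref{V1} follows from \eqref{rauch}.\qed

\subsection{Proof of Lemma~\ref{Qlemma}}\label{app2}

We first find the part $V_2$ of $V$ of degree two in $t$. A differential on a sphere with
discs removed is the sum of its principal parts. By \eqref{laurent}, the term of $\omega$
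on $S_j$ of degree one in $t$ is therefore
$\sum_{q\in S_j}t_q\,\xi^0_{\bar q,1}\,d(1/\zeta_q)$. Hence
\[
\xi_{q,1}=\xi^0_{q,1}+\sum_{q'\ne q}t_{q'}D_{qq'}\,\xi^0_{\bar q',1}+O(t^2),\qquad
D_{qq'}=\frac{d(1/\zeta_{q'})}{d\zeta_q}(q),
\]
where $q'$ runs over the other punctures of $S_j$. The numbers $D_{qq'}$ are symmetric.
If $q,q'$ belong to the same link, then $D_{qq'}=1$. If they belong to different links,
then $D_{qq'}=1-k_j^{-2}$ for necks of equal sign and $D_{qq'}=1-k_j^2$ for necks of
opposite sign. Summing \eqref{rauch} over the necks and using Euler's identity, we obtain
\[
V_2=-\sum_j\sum_{\{q,q'\}\subset S_j}t_qt_{q'}D_{qq'}\,\xi^0_{\bar q,1}\cdot\xi^0_{\bar q',1}
-\frac12\sum_{\{q,\bar q\}}t_q^2\,\xi^0_{q,2}\cdot\xi^0_{\bar q,2}.
\]

Now take the base point with $\theta_j=j\pi/3$. Then $k_j^2=-1/3$, and
$c_j\cdot c_{j+l}=-1,-\frac12,\frac12,1$ for $l=0,1,2,3$. From \eqref{xi} we get
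$\xi^0_{q,2}\cdot\xi^0_{\bar q,2}=-44/3$, together with the following values:
\[
\begin{array}{l|cc}
q,q'\in S_j & D_{qq'} & \xi^0_{\bar q,1}\cdot\xi^0_{\bar q',1}\\ \hline
\text{same link} & 1 & -20/3\\
\text{different links, equal signs} & 4 & -20/3\\
\text{different links, opposite signs} & 4/3 & 4
\end{array}
\]
So at the base point
\begin{equation}\label{V2}
\begin{aligned}
V_2=\sum_j\Big\{&\frac{22}3\big((t_j^+)^2+(t_j^-)^2\big)+\frac{40}3t_j^+t_j^-\\
&+\frac{80}3(t_{j-1}^+t_j^++t_{j-1}^-t_j^-)-\frac{16}3(t_{j-1}^+t_j^-+t_{j-1}^-t_j^+)\Big\}.
\end{aligned}
\end{equation}

Next we expand \eqref{H} to second order in $\rho$. Write $\kappa_e=-\frac18+\kappa_e'$,
where $\kappa'_e=O(|\rho|)$. Replacing $\kappa_e$ by $-\frac18$ changes \eqref{H} by
\[
\sum_e\ep_e\kappa'_e\Big(4-\frac{\partial V}{\partial t_e}\Big)+O(|\rho|^3)=O(|\rho|^3).
\]
So we may put $t_e=-\ep_e/8$. Write $\vt_j=\pi/3+\psi_j$. By \eqref{crit}, the linear part
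of $\psi$ is the critical point of the resulting quadratic expression. We have
\begin{gather*}
\ep_j^\pm=2(iy_j\pm x_j)+x_j^2+y_j^2,\\
c_{j-1}\cdot c_j=-\tfrac12+\tfrac i2(y_{j-1}+y_j)+x_{j-1}x_j+\tfrac12y_{j-1}y_j .
\end{gather*}
To first order, the coefficient of $t_j^\pm$ in \eqref{V1} is
\[
4-\frac8{\sqrt3}(\psi_j+\psi_{j+1})-\frac{8i}3(y_{j-1}+y_{j+1})\pm\frac83(x_{j-1}+x_{j+1}).
\]
The form $iK$ and the imaginary part of $\log(-1/8)$ give purely imaginary quadratic terms
independent of $\psi$, which we drop. The remaining quadratic terms are the sums over $j$
of the following expressions:
\begin{align*}
\tfrac12\textstyle\sum\ep_e\log\kappa_e:&\quad-(x_j^2+y_j^2)\log8,\\
V_0:&\quad\psi_j^2-\tfrac{2i}{\sqrt3}\psi_j(y_{j-1}+y_j)
 +\big(x_{j-1}x_j+\tfrac12y_{j-1}y_j\big)\log3,\\
V_1:&\quad-(x_j^2+y_j^2)+\tfrac{4i}{\sqrt3}\psi_j(y_{j-1}+y_j)-\tfrac83(x_{j-1}x_j+y_{j-1}y_j),\\
V_2:&\quad-\tfrac56(x_j^2+y_j^2)+\tfrac{11}{12}(x_j^2-y_j^2)+4x_{j-1}x_j-\tfrac83y_{j-1}y_j .
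\end{align*}
The terms containing $\psi_j$ have critical value $\frac13(y_{j-1}+y_j)^2$. Adding
everything gives \eqref{Q}. The terms containing $x_j$ or $y_j$ in this computation depend
only on $\theta_{j-2},\dots,\theta_{j+2}$, which proves the last assertion of the lemma.\qed

\end{document}
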